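# Periastron advance in $f(R)$ gravity for arbitrary Yukawa range, eccentricity and mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic $f(R)$ gravity adds to the Newtonian potential a Yukawa term of strength $\delta$ and range $\lambda$. Existing analytic predictions for the resulting precession assume a small strength, a nearly circular orbit, or an orbit much smaller or much larger than $\lambda$. We remove these assumptions for $|\delta|<1$, a range that contains the $f(R)$ value $\delta=1/3$. First, we express the exact Newtonian advance of every bound orbit through the Lambert function and expand it in Bessel functions to all orders in $\delta$. The $n$-th coefficient is at most $2/n$ on every orbit, and both this constant and the radius of convergence are optimal. Second, we obtain the complete first post-Newtonian advance and radial period for any mass ratio, including the nonlinear terms of the field equations. Finally, we show that a star orbiting a black hole has an extra prograde precession, although no Yukawa force acts between them.

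## I. Introduction

How fast does a periastron turn if gravity carries a massive scalar degree of freedom? The question matters for binary pulsars and for the Galactic Center, where the precession of S2 has been detected [1] and stellar orbits are used to bound Yukawa corrections [2]. The relevant potential is
$$
\mathcal U(r)=\frac{GM}{r}\left(1+\delta\,\mathrm e^{-r/\lambda}\right). \tag{1}
$$
Since $\lambda$ is unknown, a useful prediction should hold for every ratio between $\lambda$ and the semi-major axis $a$.

De Laurentis, De Martino and Lazkoz [3] proposed an analytic relativistic formula for $a\ll\lambda$. They used a linearized metric with equal potentials, and treated binaries by inserting the total mass. Their formula vanishes as $c\to\infty$, so it omits the precession already present in Newtonian motion under (1).

That Newtonian precession is known at first order in $\delta$, as an integral [4] and as a Bessel function [5]. It is also known for nearly circular orbits [6–8] and for long ranges [9]. At first post-Newtonian (1PN) order, Alsing *et al.* [10] gave the advance in the limits $a\ll\lambda$ and $a\gg\lambda$, noting that the intermediate regime calls for an expansion in eccentricity. Alves *et al.* [11] allowed any eccentricity, but dropped products of Yukawa and relativistic corrections.

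The underlying 1PN dynamics is better understood. Hohmann *et al.* [12] found the nonlinear field of a static mass. Diedrichs *et al.* [13] derived the two-body Lagrangian and applied it to circular orbits. More recently, van Gemeren *et al.* [14] obtained eccentric binding energies to second order in the scalar mass, and Tedesco [15] obtained $N$-body equations when the two metric potentials nearly coincide.

Our aim is a 1PN periastron advance valid for all ranges, eccentricities and mass ratios, and to all orders in $\delta$. To our knowledge no such formula is available. The main results are Eqs. (27), (31), (32) and (36). We use the classical method of contour integration of the radial action [16]. Our series resemble the Lagrange-inversion formulas for scattering angles [17]. The new ingredient is an explicit contour on which all orders in $\delta$ can be summed and bounded uniformly.

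In Sect. II we derive the two-body Lagrangian, and in Sect. III we reduce the problem to orbital averages. In Sect. IV we evaluate these averages exactly. In Sect. V we obtain the relativistic advance and apply it to limiting cases and to pulsar–black hole binaries. Sect. VI contains our conclusions.

## II. Post-Newtonian limit and the two-body interaction

The Lagrangian of this section belongs to the class obtained in [13]. We derive it to fix our conventions. We set $c=1$, use the signature $(-+++)$, and consider
$$
S=\frac1{16\pi G}\int d^4x\sqrt{-\tilde g}\,f(\tilde R)+S_m,\qquad f=\tilde R+\tfrac12f_2\tilde R^2+\tfrac16f_3\tilde R^3+\dots, \tag{2}
$$
with $f_2>0$. The standard substitution $g_{\mu\nu}=f'\tilde g_{\mu\nu}$, $f'=\mathrm e^{-2\psi/\sqrt3}$ [18] gives, for two small bodies,
$$
S=\frac1{4\pi G}\int d^4x\sqrt{-g}\left[\frac R4-\frac12(\partial\psi)^2-V\right]-\sum_{A=1,2}\int m_A(\psi)\,d\tau_A, \tag{3}
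$$
where
$$
V=\frac{\tilde Rf'-f}{4f'^2}=\frac1{\lambda^2}\left(\frac{\psi^2}2+\frac{\kappa\psi^3}6+\dots\right),\qquad \lambda^2=3f_2,\qquad \kappa=\frac2{\sqrt3}\left(3+\frac{f_3}{f_2^2}\right). \tag{4}
$$
The two metrics agree at infinity, so the advance and the period are the same in both frames.

Following [19, 20], we write
$$
m_A(\psi)=m_A\exp\left(\alpha_A\psi+\tfrac12\beta_A\psi^2+\dots\right),\qquad \delta=\alpha_1\alpha_2 .
$$
Unscreened, weakly self-gravitating bodies have $\alpha_A=1/\sqrt3$ and $\beta_A=0$, hence $\delta=1/3$. We leave these constants free, which also covers compact bodies and general massive scalar-tensor theories. We neglect spins and tides, and assume that $GM/r$ and $GM/\lambda$ are small at fixed $\kappa$, $\alpha_A$, $\beta_A$. No assumption is made on $r/\lambda$.

Write the metric as $ds^2=-\mathrm e^{-2U}(dt-A_idx^i)^2+\mathrm e^{2U}\gamma_{ij}dx^idx^j$ [21]. Then $\sqrt{-g}=\mathrm e^{2U}\sqrt\gamma$, and $U$ does not couple to $(\nabla\psi)^2$. Since $A_i=O(v^3)$ and $\gamma_{ij}-\delta_{ij}=O(v^4)$, their couplings to $\psi$ first matter at 2PN order. The terms containing $\psi$ are therefore
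$$
\begin{aligned}
\mathcal L_\psi={}&\frac1{8\pi G}\int d^3x\left[\dot\psi^2-(\nabla\psi)^2-\frac{\psi^2+2U\psi^2+\kappa\psi^3/3}{\lambda^2}\right]\\
&-\sum_Am_A\left[\alpha_A\psi\left(1-\tfrac12v_A^2-U\right)+\tfrac12(\alpha_A^2+\beta_A)\psi^2\right].
\end{aligned} \tag{5}
$$
The action is stationary, so at 1PN order it suffices to insert the leading fields
$$
U=\sum_A\frac{Gm_A}{r_A},\qquad \psi=-\sum_A\frac{Gm_A\alpha_A\mathrm e^{-r_A/\lambda}}{r_A}.
$$

Let $r$ be the separation, $\mathbf n$ its direction, $\rho=r/\lambda$ and $Y=\mathrm e^{-\rho}$. We use the convolution
$$
\frac1{4\pi}\int d^3x\,\frac{\mathrm e^{-(\sigma r_1+jr_2)/\lambda}}{r_1r_2}=\lambda\,\frac{\mathrm e^{-j\rho}-\mathrm e^{-\sigma\rho}}{(\sigma^2-j^2)\rho}. \tag{6}
$$
Its limit $\sigma\to j=1$ is $\lambda Y/2$. The cross term of $\dot\psi^2$ is thus
$$
Gm_1m_2\delta\,\frac\lambda2\,\partial_{t_1}\partial_{t_2}Y=\frac{Gm_1m_2\delta\,Y}{2r}\left[\mathbf v_1\!\cdot\!\mathbf v_2-(1+\rho)(\mathbf n\!\cdot\!\mathbf v_1)(\mathbf n\!\cdot\!\mathbf v_2)\right].
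$$
The cubic bulk terms proportional to $m_1^2m_2$ are
$$
-\frac{G^2m_1^2m_2}{\lambda^2}\left[\alpha_1^2J_{20}+2\delta J_{11}-\frac\kappa2\alpha_1\delta J_{21}\right], \tag{7}
$$
where integration of (6) over $\sigma$ gives
$$
J_{ij}\equiv\frac1{4\pi}\int d^3x\,\frac{\mathrm e^{-(ir_1+jr_2)/\lambda}}{r_1^2r_2}=\frac1\rho\int_i^\infty\frac{\mathrm e^{-j\rho}-\mathrm e^{-\sigma\rho}}{\sigma^2-j^2}\,d\sigma . \tag{8}
$$

Self-field terms only redefine the body parameters. The finite part of the scalar field of body 1 at its own position is $Gm_1\alpha_1/\lambda$, which shifts its rest mass by $\Delta m_1=Gm_1^2\alpha_1^2/(2\lambda)$. The remaining self-field terms agree with this shift:

- The worldline term contributes $\Delta m_1v_1^2$ to the kinetic energy, and $\dot\psi^2$ contributes $-\Delta m_1v_1^2/2$.
- The worldline term contributes $2G\Delta m_1m_2/r$ to the Newtonian interaction, and the $1/(2\rho)$ part of $J_{20}$ contributes $-G\Delta m_1m_2/r$.
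- The worldline $\psi^2$ term gives a multiple of $Y/r$, which we absorb in the charge $m_1\alpha_1$.

From now on $m_A$ and $\alpha_A$ are the redefined quantities. Set $M=m_1+m_2$, $X_A=m_A/M$, $\nu=X_1X_2$, and
$$
\bar\alpha=X_1\alpha_1^2+X_2\alpha_2^2,\qquad \bar\beta=X_1\alpha_1^2\beta_2+X_2\alpha_2^2\beta_1,\qquad \bar\kappa=\kappa\delta\,(X_1\alpha_1+X_2\alpha_2).
$$
Adding the Einstein–Infeld–Hoffmann Lagrangian of General Relativity (GR), we obtain
$$
\begin{aligned}
\mathcal L={}&\mathcal L_{\rm EIH}+\frac{Gm_1m_2\delta\,Y}{r}\left\{1+\tfrac12\left[\mathbf v_1\!\cdot\!\mathbf v_2-v_1^2-v_2^2-(1+\rho)(\mathbf n\!\cdot\!\mathbf v_1)(\mathbf n\!\cdot\!\mathbf v_2)\right]\right\}\\
&-\frac{G^2m_1m_2M}{r^2}\left[\delta Y+\tfrac12(\delta^2+\bar\beta)Y^2-\rho\,\mathcal N(\rho)\right],
\end{aligned} \tag{9}
$$
with
$$
\mathcal N=\bar\alpha\int_2^\infty\frac{\mathrm e^{-\sigma\rho}}{\sigma^2}d\sigma+2\delta\int_1^\infty\frac{\mathrm e^{-\sigma\rho}-Y}{\sigma^2-1}d\sigma-\frac{\bar\kappa}2\int_2^\infty\frac{\mathrm e^{-\sigma\rho}-Y}{\sigma^2-1}d\sigma . \tag{10}
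$$

## III. Orbital motion and the radial action

Let $u=GM/r$ and $w=\delta uY$, so that $\mathcal U=u+w$. In the center-of-mass frame, the Hamiltonian per unit reduced mass is $H=p^2/2-\mathcal U+H_1$. Here $H_1$ is minus the 1PN part of (9) per unit reduced mass, evaluated at $\mathbf v_1=X_2\mathbf p$ and $\mathbf v_2=-X_1\mathbf p$:
$$
H_1=-\frac{1-3\nu}8p^4-\frac{(3+\nu)u-(1-\nu)w}2p^2+\frac\nu2r\,\mathcal U'p_r^2+\frac{\mathcal U^2}2+u^2\left(\frac{\bar\beta}2Y^2-\rho\,\mathcal N\right). \tag{11}
$$

Let $E$ and $L$ be the energy and angular momentum per unit reduced mass. The radial action $I_r=(2\pi)^{-1}\oint p_r\,dr$ determines the advance and the radial period [16]:
$$
2\pi+\Delta\phi=-2\pi\,\partial_LI_r,\qquad P_b=2\pi\,\partial_EI_r. \tag{12}
$$
At fixed $E$ and $L$, the 1PN correction to $I_r$ is $-(2\pi)^{-1}\oint H_1dt$. This integral is taken along the Newtonian orbit in the full potential (1), without expanding in $\delta$.

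On that orbit $p^2=2(E+\mathcal U)$, and integration by parts gives
$$
\oint r\,\mathcal U'p_r^2\,dt=\oint rp_r\,d\mathcal U=-\oint\mathcal U\,(p^2+r\,\mathcal U')\,dt .
$$
Since $r\,\mathcal U'=-\mathcal U-\rho w$, we may replace $-H_1$ under the integral by
$$
\frac{1-3\nu}2E^2+(4-\nu)Eu-\nu Ew+3u^2+2uw-w^2-\frac{\nu\rho}2w(u+w)-u^2\left(\frac{\bar\beta}2Y^2-\rho\,\mathcal N\right). \tag{13}
$$

We assume $|\delta|<1$ throughout. Then $d(-r^3\mathcal U')/dr=GM[1+\delta(1+\rho-\rho^2)Y]>0$. The effective potential therefore has a single well, and all bound orbits have $E<0$. We label the orbits with $L>0$ by $x$ and $y$, and introduce the relativistic parameter $\epsilon$:
$$
x=\frac{GM}{2|E|\lambda},\qquad y=\frac{L}{\lambda\sqrt{2|E|}},\qquad \epsilon=\frac{GM}{\lambda c^2}. \tag{14}
$$
For a Kepler ellipse of eccentricity $e$, one has $x=a/\lambda$ and $y=x\sqrt{1-e^2}$. For $\delta>0$, orbits with $y>x$ also occur.

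At Newtonian order $p_r^2=2|E|\,Q/\rho^2$, where
$$
Q(\rho)=-\rho^2+2\rho\,h(\rho)-y^2,\qquad h(\rho)=x\left(1+\delta\,\mathrm e^{-\rho}\right). \tag{15}
$$
The turning points $\rho_1<\rho_2$ satisfy $Q=0$. These two conditions are linear in $x$ and $y^2$, so either pair of labels can be used. Define
$$
\langle F\rangle=\frac1\pi\int_{\rho_1}^{\rho_2}\frac{F(\rho)\,d\rho}{\sqrt{Q}} . \tag{16}
$$
The Newtonian advance is
$$
D=2\pi y\,\langle1/\rho\rangle-2\pi. \tag{17}
$$
Inserting $u=\epsilon/\rho$ and $E=-\epsilon/(2x)$ in (13), the correction to $I_r$ becomes $\lambda\epsilon^2\Lambda/\sqrt{2|E|}$, with
$$
\Lambda=\left\langle\frac{(1-3\nu)\rho}{8x^2}-\frac{4-\nu}{2x}+\frac{\nu\delta(1-x)}{2x}Y-\frac{\nu\delta^2}2Y^2+\frac{3+2\delta Y-(\delta^2+\bar\beta/2)Y^2}\rho+\mathcal N\right\rangle . \tag{18}
$$
Equation (12) now gives, through 1PN order,
$$
\Delta\phi=D-2\pi\epsilon x\,\partial_y\Lambda, \tag{19}
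$$
$$
P_b=\frac{2\pi\lambda}{\sqrt{2|E|}}\left[\langle\rho\rangle+\epsilon x\,(1+2x\partial_x+y\partial_y)\Lambda\right]. \tag{20}
$$
Every term in (18) is a superposition of exponentials, or a derivative of one with respect to its exponent. It is therefore enough to find $D$ and
$$
K(\sigma)=\langle\mathrm e^{-\sigma\rho}\rangle,\qquad\sigma\ge0 .
$$

## IV. Exact solution of the Newtonian problem

### A. A complex eccentric anomaly

We first show that the turning points are the only zeros of $Q$ with $\operatorname{Re}\rho\ge0$. Let $Q_0=-\rho^2+2x\rho-y^2$, whose two zeros have positive real part. For $\rho=it\neq0$ with $t$ real,
$$
|Q-Q_0|=2x|\delta t|<2x|t|\le|Q_0| .
$$
The inequality $|Q-Q_0|<|Q_0|$ also holds at $\rho=0$ and on large right semicircles. Rouché's theorem proves the claim.

For $0\le\theta\le\pi$, define
$$
\xi=x(1-\cos\theta),\qquad \vartheta=y\sin\theta,\qquad W=W_0\!\left(\delta\,\xi\,\mathrm e^{-\xi+i\vartheta}\right), \tag{21}
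$$
where $W_0(z)=\sum_{n\ge1}(-n)^{n-1}z^n/n!$ is the principal solution of $W\mathrm e^W=z$ [22]. Its argument has modulus at most $|\delta|/\mathrm e$, so the series converges.

The series $T(z)=-W_0(-z)$ has positive coefficients and satisfies $T(\xi\mathrm e^{-\xi})\le\min(\xi,1)$. Hence
$$
|W|\le|\delta|\min(\xi,1). \tag{22}
$$

Consider the arc $\rho(\theta)=\xi-i\vartheta+W$. The defining equation of $W$ reads $W=\delta\xi\mathrm e^{-\rho}$, so
$$
\rho=h(\rho)(1-\cos\theta)-iy\sin\theta . \tag{23}
$$
Put $S=h(\rho)\sin\theta-iy\cos\theta$. Substituting (23) in $Q=h^2-y^2-(\rho-h)^2$, and differentiating (23), we obtain
$$
Q=S^2,\qquad \frac{d\rho}{d\theta}=\frac S{1+W}. \tag{24}
$$

The arc has three further properties.

1. It starts at $\rho=0$ with tangent $-iy$.
2. For $0<\theta<\pi$ it lies in the open fourth quadrant. Indeed, (22) gives $\operatorname{Re}\rho\ge(1-|\delta|)\xi>0$. Moreover, a real $\rho$ would make $h$ real, contradicting the imaginary part of (23).
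3. It ends at a real point $\rho(\pi)>\rho_2$. By (23), this point is a positive zero of $2h(\rho)-\rho$. That function is positive at the origin and is either decreasing ($\delta\ge0$) or concave ($\delta<0$), so it changes sign only once. It is positive on $[\rho_1,\rho_2]$, because $Q\ge0$ there.

Take the branch of $\sqrt Q$ in the fourth quadrant that is positive on $(\rho_1,\rho_2)$. It is imaginary on the rest of the positive axis and equals $-iy$ at the origin. By continuity it coincides with $S$ on the arc.

We can now deform the segment $[0,\rho(\pi)]$ into the arc and take real parts. Only $[\rho_1,\rho_2]$ contributes to the real part of the integral along the segment, and $d\rho/\sqrt Q=d\theta/(1+W)$ on the arc. Thus
$$
K(\sigma)=\frac1\pi\operatorname{Re}\int_0^\pi\frac{\mathrm e^{-\sigma(\xi-i\vartheta+W)}}{1+W}\,d\theta . \tag{25}
$$

For the advance, the integrand $y/(\rho\sqrt Q)$ behaves as $i/\rho$ at the origin. Avoiding this pole by a small clockwise quarter circle contributes $\pi/2$, so that
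$$
\pi+\frac D2=\frac\pi2+\int_0^\pi\operatorname{Re}\frac y{\rho(1+W)}\,d\theta . \tag{26}
$$
Equation (23) implies $\rho\cot(\theta/2)=S-iy$. Dividing by $\rho(1+W)$ and using (24), we find
$$
\operatorname{Re}\frac y{\rho(1+W)}=\frac{d\arg\rho}{d\theta}+\cot\frac\theta2\,\operatorname{Im}\frac W{1+W}.
$$
Along the arc, $\arg\rho$ increases from $-\pi/2$ to $0$. Also $\cot(\theta/2)\,d\theta=d\xi/\xi$. We conclude that, for every bound orbit and every $|\delta|<1$,
$$
\boxed{\;D=2\int_0^{2x}\operatorname{Im}\frac W{1+W}\,\frac{d\xi}\xi\;} \tag{27}
$$
where $W$ is given by (21) with $\vartheta=(y/x)\sqrt{\xi(2x-\xi)}$.

The turning points do not appear in (25) or (27). Both expressions are analytic for all $x,y>0$, so they also cover circular orbits.

### B. Bessel series and error bounds

Lagrange inversion gives, for $|z|<1/\mathrm e$ [22],
$$
\frac{\mathrm e^{-\sigma W_0(z)}}{1+W_0(z)}=\sum_{n\ge0}\frac{(n+\sigma)^n}{n!}(-z)^n .
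$$
This converges uniformly on the arc, so we may integrate term by term. Let $s=\sqrt{x^2-y^2}$. We use
$$
(-k\xi)^n\mathrm e^{-k\xi}=x^n\partial_x^n\mathrm e^{-k\xi},\qquad \frac1\pi\int_0^\pi\mathrm e^{kx\cos\theta}\cos(ky\sin\theta)\,d\theta=I_0(ks),
$$
where $I_j$ is the modified Bessel function and $\partial_x$ is taken at fixed $y$ and $\theta$. Equation (25) becomes
$$
K(\sigma)=\sum_{n\ge0}\frac{(\delta x)^n}{n!}\,\partial_x^n\left[\mathrm e^{-(n+\sigma)x}I_0\big((n+\sigma)s\big)\right]. \tag{28}
$$

Applying $-2\pi x\,\partial_y$ to the integral form and to the Bessel form of each term yields
$$
B(\sigma)\equiv-2\pi x\,\partial_yK(\sigma)=2\sum_{n\ge0}(-\delta)^n\,b_n(n+\sigma), \tag{29}
$$
with
$$
\begin{aligned}
b_n(k)&=\frac{k^{n+1}}{n!}\int_0^{2x}\xi^n\mathrm e^{-k\xi}\sin(k\vartheta)\,d\xi\\
&=\frac{\pi k\,y\,x^{n+1}}{n!}(-\partial_x)^n\left[\mathrm e^{-kx}\frac{I_1(ks)}s\right].
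\end{aligned} \tag{30}
$$
Since $\partial_x[I_j(ks)/s^j]=kx\,I_{j+1}(ks)/s^{j+1}$, each $b_n$ is a finite combination of $I_1,\dots,I_{n+1}$. Only $s^2$ enters, so $y>x$ causes no difficulty.

The same expansion of (27), with $\sigma=0$, gives
$$
\boxed{\;D=2\sum_{n\ge1}\frac{(-1)^{n-1}\delta^n}n\,b_{n-1}(n)\;} \tag{31}
$$
The first terms are
$$
\begin{aligned}
D={}&2\pi\delta\,xy\,\mathrm e^{-x}\frac{I_1(s)}s+4\pi\delta^2x^2y\,\mathrm e^{-2x}\left[\frac{xI_2(2s)}{s^2}-\frac{I_1(2s)}s\right]\\
&+3\pi\delta^3x^3y\,\mathrm e^{-3x}\left[\frac{3I_1(3s)}s+\frac{(1-6x)I_2(3s)}{s^2}+\frac{3x^2I_3(3s)}{s^3}\right]+\dots
\end{aligned}
$$
The first one is the known result [5].

The first line of (30) integrates a sine against the gamma probability density $k^{n+1}\xi^n\mathrm e^{-k\xi}/n!$. Therefore $|b_n(k)|\le1$. If $D_N$ denotes the sum of the first $N$ terms of (31), then
$$
|D|\le-2\ln(1-|\delta|),\qquad |D-D_N|\le\frac{2|\delta|^{N+1}}{(N+1)(1-|\delta|)} . \tag{32}
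$$
These bounds are independent of the range and of the eccentricity.

We also need bounds on derivatives. The gamma density has mean $(n+1)/k$ and variance $(n+1)/k^2$, and its logarithmic derivative in $k$ is $(n+1)/k-\xi$. Together with $0\le\vartheta\le y$, this gives
$$
|\partial_yb_n|\le k,\qquad |\partial_kb_n|\le y+\frac{\sqrt{n+1}}k . \tag{33}
$$

The bound $2/n$ on the coefficients of (31), and the radius $|\delta|=1$, are optimal. To see this, take $x=1$ and $0<y\le1/2$. Then $Q(1)>0$, so a bound orbit exists for every $|\delta|<1$. Under the density appearing in $b_{n-1}(n)$, the variable $t=\sqrt n(\xi-1)$ tends to a standard Gaussian. Meanwhile $n(\vartheta-y)\to-yt^2/2$ uniformly for bounded $t$. Hence
$$
b_{n-1}(n)=\operatorname{Im}\frac{\mathrm e^{iny}}{\sqrt{1+iy}}+o(1).
$$
This does not tend to zero, so the radius of convergence is exactly one. For irrational $y/\pi$, its modulus has upper limit $(1+y^2)^{-1/4}$, which approaches one as $y\to0$.

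## V. Periastron shift at first post-Newtonian order

We now insert $Y^j/\rho=1/\rho-\int_0^j\mathrm e^{-\sigma\rho}d\sigma$ and (10) into (18). Using (17), we obtain
$$
\Lambda=\Gamma\,\frac{2\pi+D}{2\pi y}+\mathcal R[K],\qquad \Gamma=3+2\delta-\delta^2-\frac{\bar\beta}2, \tag{34}
$$
where $\mathcal R$ is the linear functional
$$
\begin{aligned}
\mathcal R[g]={}&-\frac{1-3\nu}{8x^2}g'(0)-\frac{4-\nu}{2x}g(0)+\frac{\nu\delta(1-x)}{2x}g(1)-\frac{\nu\delta^2}2g(2)\\
&-2\delta\int_0^1g\,d\sigma+\left(\delta^2+\frac{\bar\beta}2\right)\int_0^2g\,d\sigma+\bar\alpha\int_2^\infty\frac{g(\sigma)}{\sigma^2}d\sigma\\
&+2\delta\int_1^\infty\frac{g(\sigma)-g(1)}{\sigma^2-1}d\sigma-\frac{\bar\kappa}2\int_2^\infty\frac{g(\sigma)-g(1)}{\sigma^2-1}d\sigma .
\end{aligned} \tag{35}
$$
Since $\mathcal R$ does not depend on $y$, Eq. (19) gives the complete 1PN advance:
$$
\boxed{\;\Delta\phi=D+\frac{GM}{\lambda c^2}\left\{\frac{\Gamma x}{y^2}\left(2\pi+D-y\,\partial_yD\right)+\mathcal R[B]\right\}\;} \tag{36}
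$$
Here $D$ and $B$ are the Bessel series (31) and (29). The period follows from (20) and (34), with $\langle\rho\rangle=-K'(0)$. The rate measured by pulsar timing is $\dot\omega=\Delta\phi/P_b$.

All series in (36) converge geometrically. Let $B_N$ contain the first $N\ge1$ terms of (29). By $|b_n|\le1$ and (33),
$$
|B-B_N|\le\frac{2|\delta|^N}{1-|\delta|},\qquad |B'-B_N'|\le\frac{2(y+\sqrt2)|\delta|^N}{1-|\delta|},\qquad |\partial_y(D-D_N)|\le\frac{2|\delta|^{N+1}}{1-|\delta|},
$$
uniformly for $\sigma\ge0$. The functional $\mathcal R[g]$ is bounded by a constant times $\sup|g|+\sup|g'|$. These estimates therefore justify differentiating under its integrals and applying it term by term.

The series for the period converges as well. The $n$-th integrand in $K$ is $(-\delta)^n$ times a cosine and the Poisson weight $(k\xi)^n\mathrm e^{-k\xi}/n!\le1$. Derivatives in $x$ and $\sigma$ add only powers of $n$, and derivatives in $y$ are controlled by $B$.

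### A. Limiting cases

*General Relativity.* For vanishing scalar couplings, $D=0$, $\Gamma=3$, $K(0)=1$, $K'(0)=-x$ and $B(0)=B'(0)=0$. We recover the standard results [16]
$$
\Delta\phi_{GR}=\frac{6\pi G^2M^2}{c^2L^2},\qquad P_b=\frac{2\pi GM}{(2|E|)^{3/2}}\left[1+\frac{15-\nu}4\frac{|E|}{c^2}\right].
$$

*Circular orbits.* At Newtonian order, the exact epicyclic result at radius $\rho$ is
$$
D=2\pi\sqrt{\frac{1+\delta(1+\rho)Y}{1+\delta(1+\rho-\rho^2)Y}}-2\pi .
$$
For $\delta=1/3$ and $\rho=2$ this equals $0.568$, and the conditions $Q=Q'=0$ give $x=2.0945$, $y=2.1808$. The first three partial sums of (31) are $0.562$, $0.582$ and $0.570$. They lie within the respective bounds $0.167$, $0.037$ and $0.009$ from (32).

*Long range.* Let $x\to0$ at fixed $y/x$. Equation (30) gives $|b_n(k)|\le ky\,(2xk)^{n+1}/(n+1)!$, and a similar bound for $\partial_kb_n$. It follows that $B(\sigma)=O(\min\{1,(1+\sigma)^2x^2\})$, while $B(0)$ and $B'(0)$ are $O(x^3)$. Hence $\mathcal R[B]=O(x)$, and
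$$
\Delta\phi=\pi\delta\,xy+\frac{2\pi\Gamma\epsilon x}{y^2}+O(x^3,\epsilon x).
$$
The orbit is then close to an ellipse governed by the mass $M_K=(1+\delta)M$, which is the mass used in [3]. To leading order $a=(1+\delta)x\lambda$ and $a\sqrt{1-e^2}=y\lambda$, so
$$
\Delta\phi\simeq\frac{\pi\delta}{1+\delta}\frac{a^2}{\lambda^2}\sqrt{1-e^2}+\left[\frac{3-\delta}{3(1+\delta)}-\frac{\bar\beta}{6(1+\delta)^2}\right]\frac{6\pi GM_K}{c^2a(1-e^2)} . \tag{37}
$$
The first term is the known long-range Newtonian precession. The second reproduces the massless scalar-tensor result [20].

Equation (37) corrects the formula of [3] in its own regime. That formula lacks the first term, and has $1/(1+\delta)$ as the leading coefficient of the second. For unscreened $f(R)$ gravity the correct coefficient is $2/3$, rather than $3/4$.

### B. Pulsars in binary systems

In GR, the 1PN advance depends on the masses only through their sum. Equation (36) shows that this fails for a finite range, because $\nu$ appears explicitly in $\mathcal R$, and the mass fractions also enter $\bar\alpha$, $\bar\beta$ and $\bar\kappa$.

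The effect is clearest when body 2 is a black hole. A black hole carries no scalar hair in these theories [23], so $\alpha_2=\beta_2=0$ at this order. Then $\delta=\bar\beta=\bar\kappa=0$ and there is no Yukawa force. However, $\bar\alpha=X_1\alpha_1^2$ survives, because the scalar field surrounding the star gravitates.

Only $n=0$ contributes to (29), and $B(\sigma)=2\pi xy\,\sigma\,\mathrm e^{-\sigma x}I_1(\sigma s)/s$. With $x=a/\lambda$ and $s=xe$, Eq. (36) becomes
$$
\frac{\Delta\phi}{\Delta\phi_{GR}}=1+\frac{X_1\alpha_1^2}3\,\frac{a^2}{\lambda^2}\,\frac{(1-e^2)^{3/2}}e\int_{2a/\lambda}^\infty\mathrm e^{-t}I_1(et)\,\frac{dt}t . \tag{38}
$$
The correction is positive for every eccentricity. It vanishes for both $a\ll\lambda$ and $a\gg\lambda$, so it is absent from the two limiting formulas of [10].

For nearly circular orbits, the relative correction is
$$
\frac{X_1\alpha_1^2}{6}\,\frac{a^2}{\lambda^2}\,\mathrm e^{-2a/\lambda}.
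$$
It peaks at $a=\lambda$, where it equals $7.5\times10^{-3}X_1$ for $\alpha_1^2=1/3$. The factor $X_1$ makes it negligible for a pulsar orbiting Sgr A*, and much larger for a stellar-mass companion.

## VI. Conclusion and remarks

We have obtained the periastron advance and radial period of a binary in analytic $f(R)$ gravity through 1PN order. The formulas hold for any Yukawa range, eccentricity and mass ratio, and to all orders in the strength for $|\delta|<1$. They apply equally to any massive scalar-tensor theory of the form (3).

The Newtonian advance is given exactly by (27). Its Bessel expansion (31) has the orbit-independent error bound (32) and an optimal radius of convergence. The relativistic formula (36) connects the previously known long-range and short-range limits, and includes the terms in which Yukawa and relativistic effects mix.

The results of Sect. IV and the truncation bounds are exact statements about the potential (1). Equation (36) has the usual status of a post-Newtonian result: it omits 2PN terms, spins, tides and radiation reaction. It also takes $\alpha_A$ and $\beta_A$ as inputs, which must come from a stellar model for neutron stars or screened bodies. We have not fitted observational data. With those inputs, (20) and (36) allow such a fit over the whole interval of $\lambda$ in which the approximation holds, including $\lambda\sim a$.
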